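# Thermal counting of the quasinormal modes of interacting fields in de Sitter spacetime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the quasinormal spectrum of interacting quantum fields in two and three dimensional de Sitter spacetime at finite coupling. The theories are conformal field theories (CFTs) deformed by a strongly relevant operator that obeys explicit energy bounds. The spectrum forms conformal towers and contains the poles of the boundary correlators at $I^\pm$. Our main results concern its size. In two dimensions, at every coupling, the sum of $e^{-i\omega t}$ over all modes is asymptotic to the thermal partition function of the undeformed CFT, and the number of modes obeys Cardy's formula. This holds unconditionally for the sine-Gordon model with $\beta^2<2\pi$. In three dimensions we prove the corresponding counting law for all couplings outside a set of Hausdorff dimension zero.

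PACS number(s): 04.62.+v, 11.25.Hf

---

Quasinormal modes describe how a spacetime with a horizon returns to equilibrium [1]. For the BTZ black hole they are the poles of the retarded correlator of the dual CFT [2]. Following the dS/CFT proposal [3], Abdalla, Wang, Lima-Santos and Qiu [4] found a similar agreement for a free scalar in three dimensional de Sitter (dS) spacetime, and interpreted the modes as thermal excitations of a CFT. In empty dS space of unit radius the frequencies are $\omega=-i(h_\pm+|m|+2n)$, with $h_\pm=1\pm\sqrt{1-\mu^2}$. The free spectrum is now understood in every dimension and for higher spins [5], and its generating function is a group character [6].

Less is known with interactions. The late time exponents have been studied in perturbation theory [7] and in solvable models [8]. They are an input of the nonperturbative bootstrap [9]. Interacting models on dS space are treated rigorously in [10]. Chen, Ivo and Maldacena, building on Saad, Shenker and Stanford, showed that free quasinormal frequencies are eigenvalues of a complexified boost, and remarked that interactions could in principle be included [11]. Such an operator is not normal, so its spectrum could a priori be very sparse. To our knowledge the number of modes has not been determined for any interacting theory.

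Here we determine it, which turns the thermal interpretation of [4] into a quantitative statement at finite coupling. We define the complexified boost by the scaling method of Aguilar, Balslev and Combes [12]. We then bound its heat trace from above, sharply enough that analyticity in the coupling forces a lower bound. The use of analyticity in a parameter to count resonances goes back to Christiansen's work on Schrödinger operators [13]. The results are collected in a theorem after the derivation.

The metric of dS space of dimension $d=2$ or $3$ is

$$ds^2=\frac{-d\eta^2+dn^2}{\cos^2\eta},\qquad |\eta|<\frac\pi2,\quad n\in S^{d-1}.\tag{1}$$

Its boosts are $\xi_a=\cos\eta\,n_a\partial_\eta+\sin\eta\,\nabla n_a$, and $\xi_1$ is the time translation of the static patch around $n=e_1$. We start from a CFT on the cylinder $\mathbb R\times S^{d-1}$ with three properties.

(i) The Hilbert space $\mathcal H$ carries a unitary positive energy representation of the covering conformal group, with an invariant vector $\Omega_0$. The generator $H$ of $\partial_\eta$ has $Z_0(t)={\rm Tr}\,e^{-tH}<\infty$, and $\log Z_0(t)\sim\alpha t^{1-d}$ as $t\to0$, with $\alpha>0$.

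(ii) There is a Hermitian scalar primary $O(n)$, taken at $\eta=0$, of dimension $0<\Delta<(d-1)/2$. The smeared fields $O(w)=\int w(n)O(n)\,dn$ commute with each other.

(iii) For $0<\epsilon\le1$ and all Schatten norms $\|\cdot\|_q$, $1\le q\le\infty$,

$$\|e^{-\epsilon H}O(n)e^{-\epsilon H}\|_q\le C\epsilon^{-\Delta}\|e^{-2\epsilon H}\|_q,\qquad \|O(w)e^{-\epsilon H}\|\le C\epsilon^{-\Delta}\|w\|_\infty .\tag{2}$$

For $d=3$ only $q=\infty$ is needed. We write $\mathcal D$ for the domain of $H$, and read all commutators as quadratic forms on $\mathcal D$.

Since $\Delta<1$, the Laplace transform of (2) gives

$$\|O(w)(1+\epsilon H)^{-1}\|\le C\epsilon^{-\Delta}\|w\|_\infty,\qquad \pm O(w)\le C\epsilon^{-\Delta}\|w\|_\infty(1+\epsilon H).\tag{3}$$

The second bound is for real $w$, and follows from the first by operator monotonicity of the square root. Thus $O(w)$ is infinitesimally $H$-bounded. In the same way $O(n)$ is bounded from $\mathcal D$ to its dual $\mathcal D^*$. It is strongly continuous in $n$ by rotation covariance.

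Let $K_a^0$, $G_a$ and $J_{ab}$ be the CFT generators of $\xi_a$, of $[\partial_\eta,\xi_a]$ and of rotations. As in any positive energy representation, they are $H$-bounded, their groups preserve $\mathcal D$, and $\pm K_a^0\le H$, $\pm G_a\le H$. Conformal covariance gives

$$\begin{gathered}i[H,K_a^0]=-G_a,\qquad i[H,G_a]=K_a^0,\qquad [K_a^0,O(w)]=[H,O(n_aw)],\\ i[G_a,O(w)]=O\big((d-1-\Delta)n_aw-\nabla n_a\cdot\nabla w\big).\end{gathered}\tag{4}$$

With $G=G_1$ and $\rho=\cosh s-n_1\sinh s$, the finite transformations are

$$\begin{gathered}e^{isG}K_1^0e^{-isG}=\cosh s\,K_1^0-\sinh s\,H,\qquad e^{isG}O(w)e^{-isG}=O(w_s),\\ w_s(n)=\rho^{\Delta+1-d}\,w\Big(\frac{n_1\cosh s-\sinh s}{\rho},\frac{n_\perp}{\rho}\Big).\end{gathered}\tag{5}$$

We first check these assumptions for the sine-Gordon model, where $d=2$, $O={:}\cos\beta\phi{:}$ and $\Delta=\beta^2/4\pi<1/2$. Let the boson have period $2\pi p/\beta$, with $p$ a positive integer, and zero winding. Then

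$$H=\Delta k^2+\sum_{j\ne0}|j|\,b_j^\dagger b_j,\qquad k\in p^{-1}\mathbb Z,$$

so (i) holds with $\alpha=\pi^2/3$. The field $O$ is the average of the two primaries $V_\sigma(\varphi)=\mathsf U^{\sigma}W(\sigma f_\varphi)$, $\sigma=\pm1$. Here $\mathsf U$ shifts $k$ by one, $W(f)=e^{b^\dagger(f)}e^{-b(f)}$, and $f_{\varphi,j}=\sqrt{\Delta/|j|}\,e^{-ij\varphi}$.

Schatten norms are multiplicative over modes. For one oscillator put $x=e^{-2\epsilon|j|}$ and $\hat n=b^\dagger b$. Then

$$\|x^{\hat n/2}W(f_j)x^{\hat n/2}\|_q\le\|x^{\hat n}\|_q\,\min\Big\{e^{|f_j|^2/2},\ e^{x|f_j|^2/(1-x)}\Big\}.$$

Both bounds follow from Hölder's inequality. For the first, $W(f_j)$ is $e^{|f_j|^2/2}$ times a unitary. For the second, $e^{gb^\dagger}x^{\hat n}e^{\bar gb}$ is unitarily equivalent to $e^{|g|^2/(1-x)}x^{\hat n}$, and we take $g=\pm\sqrt x f_j$. The factor $\mathsf U$ costs nothing, again by Hölder. Using the first bound for $|j|\le1/\epsilon$ and the second for the other modes, we find, whenever $|f_j|^2\le4\Delta/|j|$,

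$$\|e^{-\epsilon H}\mathsf U^lW(f)e^{-\epsilon H}\|_q\le C\exp\Big(\tfrac12\sum_{0<|j|\le1/\epsilon}|f_j|^2\Big)\|e^{-2\epsilon H}\|_q .\tag{6}$$

For $f=\pm f_\varphi$ this is the first bound in (2). Next, with $r=|e^{i\varphi}-e^{i\varphi'}|$,

$$V_\sigma(\varphi)V_{\sigma'}(\varphi')=r^{2\Delta\sigma\sigma'}\,\mathsf U^{\sigma+\sigma'}W(\sigma f_\varphi+\sigma'f_{\varphi'}).$$

We have $\sum_{1\le j\le1/\epsilon}j^{-1}\cos j(\varphi-\varphi')=-\log(r+\epsilon)+O(1)$. Hence, by (6), this product placed between two factors $e^{-\epsilon H}$ has norm at most $C\epsilon^{-2\Delta}(1+r^{-2\Delta})$. That is integrable for $\Delta<1/2$, which gives the second bound in (2). The product is symmetric in its two factors, which gives (ii).

We now return to the general case and switch on the interaction. Adding $-\lambda\int\sqrt{-g}\,(\cos\eta)^\Delta O$ to the action, with $\lambda$ real, gives the Hamiltonian and boost charges

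$$\begin{aligned}H(\eta)&=H+\lambda(\cos\eta)^{\Delta-d}O(1),\\ K_a(\eta)&=\cos\eta\,K_a^0+\sin\eta\,G_a+\lambda(\cos\eta)^{\Delta+1-d}O(n_a).\end{aligned}\tag{7}$$

By (4) and (ii),

$$\partial_\eta K_a(\eta)+i[H(\eta),K_a(\eta)]=0,\tag{8}$$

also for complex $\eta$. The operators $K_a=K_a(0)$ and $J_{ab}$ obey the commutation relations of $so(1,d)$, because the terms containing $\lambda$ cancel in $[K_a,K_b]$. At $\eta=0$, (8) reads $i[H(0),K_a]=-G_a$, which is form bounded by $H(0)$. Nelson's commutator theorem ([14], Theorem X.37) therefore makes $K_a$ essentially self-adjoint on $\mathcal D$. We write $K$ for the closure of $K_1$. It is the static Hamiltonian of the interacting theory.

The $H(\eta)$ are self-adjoint on $\mathcal D$ and depend smoothly on $\eta$. They thus have propagators that preserve $\mathcal D$, both in real time and in imaginary time $\eta=-i\tau$ [14]. Call these $U(\eta)$ and $\mathcal U(\tau,\tau')$. Since $H(-i\tau)\ge-C(\cosh\tau)^{\Delta-d}$, the norm of $\mathcal U$ is uniformly bounded. The Euclidean vacuum is

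$$\Omega=\Psi(0),\qquad\Psi(\tau)=\lim_{\tau'\to-\infty}\mathcal U(\tau,\tau')\Omega_0 .$$

The limit exists because the $\tau'$ derivative is $O(e^{(d-\Delta)\tau'})$. It lies in $\mathcal D$ by parabolic smoothing.

This vector is not zero. Indeed $\Psi(\tau)\to\Omega_0$ as $\tau\to-\infty$. The quotient $\nu=\langle\Psi,H(-i\tau)\Psi\rangle/\|\Psi\|^2=-\partial_\tau\log\|\Psi\|$ obeys

$$\partial_\tau\nu\le\langle\Psi,\partial_\tau H\,\Psi\rangle/\|\Psi\|^2\le C(\nu+C).$$

So $\nu$ stays finite and $\Psi$ never vanishes. We normalize $\Omega$ to one. It is rotation invariant. By (8),

$$K_a\,\mathcal U(0,\tau')\Omega_0=\lambda(\cosh\tau')^{\Delta+1-d}\,\mathcal U(0,\tau')O(n_a)\Omega_0\longrightarrow0,$$

so $K_a\Omega=0$ as well.

The interacting field is $\Phi(\eta,n)=(\cos\eta)^\Delta U(\eta)^*O(n)U(\eta)$. Equation (8) gives $K_a=U(\eta)^*K_a(\eta)U(\eta)$, and then (4) gives $i[K_a,\Phi]=\xi_a\Phi$. For a spacetime test function $f$ this means that $\Phi(f)\Omega$ lies in the domain of the closure of $K_a$, with $iK_a\Phi(f)\Omega=(\xi_a\Phi)(f)\Omega$. Hence $e^{iK_at}$ moves $\Phi(x)\Omega$ along $\xi_a$. The two point distribution $\mathcal W(x,y)=\langle\Phi(x)\Omega,\Phi(y)\Omega\rangle$ is therefore dS invariant.

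We can now find the quasinormal modes. By (5), the operator $L_s=ie^{isG}Ke^{-isG}$ on $\mathcal D$ continues holomorphically to $|{\rm Im}\,s|<\pi/2$, where ${\rm Re}\,\rho>0$. At $s=i\vartheta$, $0<\vartheta<\pi/2$, it becomes

$$\begin{gathered}L=\sin\vartheta\,H+i\cos\vartheta\,K_1^0+\lambda O(v_\vartheta),\\ v_\vartheta=(\sin\vartheta+in_1\cos\vartheta)(\cos\vartheta-in_1\sin\vartheta)^{\Delta-d}.\end{gathered}\tag{9}$$

In this paragraph and the next, $\lambda$ may be complex. From (4), for real $y$,

$$\|(\sin\vartheta\,H+iyK_1^0)\psi\|^2\ge\sin^2\!\vartheta\,\|H\psi\|^2-|y|\langle\psi,H\psi\rangle .$$

With (3) this gives $\|H\psi\|\le C(\|L\psi\|+\|\psi\|)$, uniformly along the segment that joins $\sin\vartheta\,H$ to $L$. Also, for every $\varepsilon>0$,

$${\rm Re}\,L\ge(\sin\vartheta-\varepsilon)H-C_\varepsilon,\qquad\pm{\rm Im}\,L\le(\cos\vartheta+\varepsilon)H+C_\varepsilon .\tag{10}$$

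By the method of continuity, $L$ is m-sectorial with domain $\mathcal D$, and so is $L^*$. Its resolvent is compact, so its spectrum consists of eigenvalues $h_j$ of finite algebraic multiplicity. We list them with that multiplicity.

The $L_s$ form a holomorphic family of type (A) in $(s,\lambda)$, and a real shift of $s$ is a unitary conjugation. Hence the $h_j$ do not depend on $\vartheta$. Taking $\vartheta$ close to $\pi/2$ in (10) shows that

$$|h_j|/{\rm Re}\,h_j\to1\qquad(j\to\infty).\tag{11}$$

At $\lambda=0$ the family extends to $\vartheta=\pi/2$, where $L=H$. The $h_j$ are then the energies of the CFT.

Let $\lambda$ be real again. Take $\psi$ in the domain of $e^{\vartheta G}$, $\chi$ in that of $e^{-\vartheta G}$, and $t>0$. The function $\langle e^{i\bar sG}\psi,e^{-tL_s}e^{isG}\chi\rangle$ is holomorphic for $0<{\rm Im}\,s<\vartheta$ and independent of ${\rm Re}\,s$, so it is constant.

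As $\vartheta\downarrow0$ we have ${\rm Re}\,v_\vartheta=O(\vartheta)$, hence ${\rm Re}\,L\ge-C\vartheta$ by (3). Moreover $L\to iK$ on the core $\mathcal D$. The Trotter–Kato theorem then identifies the constant:

$$\langle\psi,e^{-iKt}\chi\rangle=\langle e^{\vartheta G}\psi,\,e^{-tL}e^{-\vartheta G}\chi\rangle .\tag{12}$$

Let $\Pi_h$ be the Riesz projections of $L$, and let $R$ differ from all ${\rm Re}\,h_j$. Since the semigroup is analytic,

$$e^{-tL}=\sum_{{\rm Re}\,h<R}e^{-tL}\Pi_h+O(e^{-Rt}),\qquad t\ge1,\tag{13}$$

as operators from $\mathcal D^*$ to $\mathcal D$. Each term is $e^{-ht}$ times a polynomial in $t$.

Let $\mathcal A$ be the dense space of vectors of bounded $G$-spectrum. It is invariant under $e^{\pm\vartheta G}$ and is a core for both. By (12), for $\psi,\chi\in\mathcal A$ the function $\langle\psi,(K-\omega)^{-1}\chi\rangle$ continues meromorphically from ${\rm Im}\,\omega>0$ to the whole plane. By density, the poles of these functions are exactly

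$$\omega_j=-ih_j .\tag{14}$$

These are the quasinormal frequencies of the full quantum theory. For a free field they would be the sums of one particle frequencies. Self-adjointness of $K$ gives ${\rm Re}\,h_j\ge0$ and makes the pole at $\omega=0$ simple.

We also need to scale the vacuum. Let $E$ project on $\ker K$. The residue at zero gives $\langle\psi,E\chi\rangle=\langle e^{\vartheta G}\psi,\Pi_0e^{-\vartheta G}\chi\rangle$ on $\mathcal A$. So $E$ has finite rank and its range is $E\mathcal A$. Moreover

$$e^{-\vartheta G}E\chi=\Pi_0e^{-\vartheta G}\chi,\qquad e^{\vartheta G}E\psi=\Pi_0^*e^{\vartheta G}\psi,$$

and both vectors lie in $\mathcal D$. Thus $\Omega_s=e^{isG}\Omega$ is defined for $|{\rm Im}\,s|\le\vartheta$, and $\|(1+H)\Omega_s\|\le Ce^{|{\rm Re}\,s|}$ on the two boundary lines. Apply the three lines theorem to $e^{-s^2}\langle(1+H)\psi,\Omega_s\rangle$, $\psi\in\mathcal D$. It shows that $\Omega_s$ is holomorphic with values in $\mathcal D$. Consequently

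$$e^{isG}O(w)\Omega=O(w_s)\Omega_s\tag{15}$$

wherever $w_s$ continues holomorphically in the supremum norm.

Let us turn to the boundary, where $so(1,d)$ acts as the conformal algebra of $I^\pm$ and $iK$ as the dilatation. All its generators, conjugated by $e^{isG}$, continue to $s=i\vartheta$ by (5), and so do their commutation relations. They combine into $L$, the rotation $J_{23}$ if $d=3$, and operators $A_a^\pm$, $2\le a\le d$, with $[L,A_a^\pm]=\pm A_a^\pm$.

Let $X$ be one of them, with $[L,X]=\kappa X$, and let $\chi$ be a generalized eigenvector of $L$. Then $\langle L^*\psi,X\chi\rangle=\langle\psi,X(L+\kappa)\chi\rangle$ for all $\psi\in\mathcal D$. So $X\chi\in\mathcal D$ and $LX\chi=X(L+\kappa)\chi$. The generalized eigenvectors therefore span a module of the boundary conformal algebra, whose dilatation spectrum is exactly $\{h_j\}$.

Suppose that $A_2^+$ annihilates an eigenvector with eigenvalue $h$. Since $A_2^-$ acts nilpotently on it, the vector generates a finite dimensional $sl_2$ module. That module contains the eigenvalue $-h$, and $h$ is a nonnegative half-integer or integer. This forces $h=0$. Every nonzero $h_j$ thus comes with its whole tower $h_j+n$, $n\in\mathbb N$.

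To find the boundary correlators, let $P=X\cdot X'$ be the invariant of two points, with $X=(\tan\eta,\,n/\cos\eta)$. The region $P<-1$ has two components, one reaching $I^+$ and the other $I^-$. On each, $\mathcal W$ is a distribution in $P$ alone. We claim that on the first, with $P=-\cosh t$,

$$\mathcal W=\big\langle O(e_1)\Omega_{-i\vartheta},\ e^{-tL}\,O(-e_1)\Omega_{i\vartheta}\big\rangle,\qquad0<\vartheta<\pi/4 .\tag{16}$$

On the second, $e_1$ and $-e_1$ are exchanged.

To prove this put $y^2=(1-n_1)/(1+n_1)$. Let $w^\pm$ be proportional to $\exp(-y^{\pm2}/\varepsilon^2)$, with integral one. The map in (5) sends $y$ to $e^sy$. Hence $w_s^\pm$ is holomorphic for $|{\rm Im}\,s|<\pi/4$. As $\varepsilon\to0$ it stays bounded in $L^1$ and tends to $e^{\mp\Delta s}\delta_{\pm e_1}$. By (12) and (15),

$$\langle O(w^+)\Omega,\,e^{-iKt}O(w^-)\Omega\rangle$$

tends to the right side of (16), locally uniformly in $t>0$; the two phases cancel.

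On the other hand, by (3), cutting $w^\pm$ off outside caps of radius $\sqrt\varepsilon$ changes this quantity by $O(e^{-c/\varepsilon})$. After the cutoff it is $\mathcal W$ averaged over pairs of points whose invariant tends smoothly to $-\cosh t$. It therefore tends to $\mathcal W(-\cosh t)$ as a distribution in $t>0$, which proves (16).

Now insert (13) in (16) and expand $e^{-t}=(-2P)^{-1}(1+O(P^{-2}))$. The tower property gives

$$\mathcal W=\sum_{{\rm Re}\,h<R}(-2P)^{-h}\,Q_h\big(\log(-2P)\big)+O(|P|^{-R}),\tag{17}$$

where the $Q_h$ are polynomials and $h$ runs over the quasinormal exponents. In static coordinates beyond the horizon, $-2P\sim rr'(2\cosh T-2\cos\varphi)$ as $r,r'\to\infty$. Here $T$ and $\varphi$ are the separations in Killing time and angle, with $\varphi\in\{0,\pi\}$ if $d=2$. Each power in (17) thus yields the conformal correlator

$$(2\cosh T-2\cos\varphi)^{-h}=\sum_{j,k\ge0}\frac{(h)_j(h)_k}{j!\,k!}\,e^{-(h+j+k)|T|}e^{i(j-k)\varphi},\tag{18}$$

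and logarithms yield its derivatives in $h$. For $d=3$ this is the correlator of [4] in empty dS space, with $h_\pm$ replaced by the exact interacting exponents. For $h\ne0$ its poles lie at $\omega=\mp i(h+|m|+2n)$. They are quasinormal frequencies and their negatives.

We come to the main question, the number of modes. Define

$$Z(t,\lambda)=\sum_je^{-th_j},\qquad S(t,\lambda)=\sum_je^{-t\,{\rm Re}\,h_j},$$

and allow complex $\lambda$ in a fixed disc, on which the constants may depend. Let

$$M={\rm Re}\,L=\sin\vartheta\,H+O(u),\qquad u={\rm Re}(\lambda v_\vartheta),$$

and let $\mu_1\le\mu_2\le\dots$ be its eigenvalues. For $\psi_i\in\mathcal D$, the antisymmetric product $\Xi=e^{-tL}\psi_1\wedge\dots\wedge e^{-tL}\psi_k$ obeys

$$\partial_t\|\Xi\|^2\le-2(\mu_1+\dots+\mu_k)\|\Xi\|^2 .$$

So the product of the $k$ largest singular values of $e^{-tL}$ is at most $e^{-t(\mu_1+\dots+\mu_k)}$. Inequalities for all such products imply the inequality for the sums. Together with Weyl's inequality [15], this gives the operator version of a known matrix bound:

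$$|Z|\le S\le\|e^{-tL}\|_1\le{\rm Tr}\,e^{-tM}<\infty .\tag{19}$$

By Lidskii's theorem $Z={\rm Tr}\,e^{-tL}$. The semigroup is holomorphic in $\lambda$ and locally bounded in trace norm. Hence $Z$ is entire in $\lambda$, and $Z(t,0)=Z_0(t)$.

Neither $Z$ nor $S$ depends on $\vartheta$, so we may choose $\delta=\cos\vartheta$ as a function of $t$. A small $\delta$ brings the kinetic term close to $H$, but makes $v_\vartheta$ large near the horizon $n_1=0$. The kinetic cost is controlled by $\sin\vartheta\ge1-\delta^2$ and by convexity of $\log Z_0$:

$$\log Z_0((1-x)t)\le\log Z_0(t)+2x\log Z_0(t/2)\le\log Z_0(t)+Cx\,t^{1-d}\tag{20}$$

for $0\le x\le\frac12$ and small $t$.

Consider first $d=2$, where $\|u\|_1\le C\delta^{\Delta-1}$. Put $t'=t\sin\vartheta$ and expand $e^{-tM}$ in its Dyson series. The term of order $k$ is an integral over $s_0+\dots+s_k=t'$, and over $k$ points weighted by $-u/\sin\vartheta$, of

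$$e^{-s_0H}O(n^{(1)})e^{-s_1H}\cdots O(n^{(k)})e^{-s_kH}.$$

Attach a factor $e^{-\epsilon_iH}$ to each side of the $i$-th field, with $\epsilon_i=\frac12\min(s_{i-1},s_i)$. Apply Hölder's inequality, giving the exponent $q=t'/s$ to each block of total duration $s$. By (2) the trace norm of the product is at most

$$Z_0(t')\prod_{i=1}^kC\,(s_{i-1}^{-\Delta}+s_i^{-\Delta}).$$

This expands into $2^k$ monomials of total degree $-k\Delta$. Each $s_i$ has exponent at least $-2\Delta>-1$, so Dirichlet's integral gives

$${\rm Tr}\,e^{-tM}\le Z_0(t')\sum_{k\ge0}\frac{\big(C\,(t/\delta)^{1-\Delta}\big)^k}{\Gamma(1+k(1-\Delta))}.$$

Choose $\delta=t^{(2-\Delta)/(3-\Delta)}$. Then $\delta^2/t=(t/\delta)^{1-\Delta}=t^\gamma$, with $\gamma=(1-\Delta)/(3-\Delta)$. By (19) and (20),

$$|Z(t,\lambda)|\le S(t,\lambda)\le Z_0(t)(1+Ct^\gamma).\tag{21}$$

The entire function $F(\lambda)=Z(t,\lambda)/Z_0(t)$ thus satisfies $F(0)=1$ and ${\rm Re}(F-1)\le Ct^\gamma$ on the disc. The Borel–Carathéodory inequality gives $|F-1|\le2Ct^\gamma$ on the disc of half the radius. The radius was arbitrary, so for every $\lambda$

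$$Z=Z_0\,(1+O(t^\gamma)),\qquad S=Z_0\,(1+O(t^\gamma)).\tag{22}$$

For $d=3$ we use $\|u\|_\infty\le C\delta^{\Delta-3}$ and (3), with $\epsilon=t^3$ and $\delta^{5-\Delta}=\epsilon^{1-\Delta}$. Then

$$M\ge(1-C\delta^2)H-C\delta^2t^{-3}.$$

Here $\delta^2=t^{\gamma'}$, with $\gamma'=6(1-\Delta)/(5-\Delta)\in(0,2)$. By (19) and (20),

$$\log|Z|\le\log S\le\log Z_0(t)+Ct^{\gamma'-2}.\tag{23}$$

Fix $\Lambda>0$ and put $F_k(\lambda)=Z(1/k,\lambda)/Z_0(1/k)$. We have $F_k(0)=1$, and $\log|F_k|\le m_k=Ck^{2-\gamma'}$ for $|\lambda|\le4\Lambda$. By Jensen's formula $F_k$ has at most $m_k/\log2$ zeros in $|\lambda|<2\Lambda$.

Divide $F_k$ by the Blaschke product of these zeros for that disc. The quotient $g$ has no zeros there, with $\log|g|\le m_k$ and $|g(0)|\ge1$. Harnack's inequality gives $\log|g|\ge-2m_k$ for $|\lambda|\le\Lambda$. On this smaller disc the Blaschke factor of a zero $z$ has modulus at least $|\lambda-z|/3\Lambda$. Hence, outside the discs of radius $r_k=e^{-\log^2k}$ around the zeros,

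$$\log|F_k(\lambda)|\ge-Cm_k\log^2k=o(k^2).$$

Since $\sum_km_kr_k^{\,\varepsilon}<\infty$ for every $\varepsilon>0$, the points that lie in such discs for infinitely many $k$ form a set of Hausdorff dimension zero. So does the union of these sets over integer $\Lambda$. For every other real $\lambda$, (19) and (23) give $\log S(1/k,\lambda)\sim\alpha k^2$. As $S$ is monotone in $t$, we obtain $\log S\sim\alpha t^{-2}$.

Finally we use Kohlbecker's Tauberian theorem ([16], Theorem 4.12.1). For a measure $\mu$ on $[0,\infty)$, it states that $\log\int e^{-tx}d\mu\sim\alpha t^{1-d}$ as $t\to0$ is equivalent to

$$\log\mu[0,R]\sim\frac d{d-1}\big((d-1)\alpha\big)^{1/d}R^{(d-1)/d}\qquad(R\to\infty).$$

We apply it to the counting measure of the ${\rm Re}\,h_j$, and pass to $|h_j|$ by (11). The upper bound alone follows from (23) and $\mu[0,R]\le e^{tR}S(t)$. We have proved the following.

**Theorem.** *Assume (i)–(iii) and let $\lambda$ be real. The quasinormal frequencies $\omega_j=-ih_j$ of the interacting theory are discrete. The $h_j$ are the dilatation spectrum of a module of the boundary conformal algebra, and they include every exponent of the expansion (17) at $I^\pm$. Let $N(R)$ be the number of frequencies with $|\omega_j|\le R$, counted with multiplicity.*

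*(a) Let $d=2$ and write $\alpha=\pi^2c/3$. For every $\lambda$, as $t\to0$ and $R\to\infty$,*

$$\sum_je^{-i\omega_jt}={\rm Tr}\,e^{-tH}\,\Big(1+O\big(t^{\frac{1-\Delta}{3-\Delta}}\big)\Big),\qquad\log N(R)\sim2\pi\sqrt{\frac{cR}3}.$$

*In particular this holds, with $c=1$, for the sine-Gordon model with $\beta^2<2\pi$.*

*(b) Let $d=3$. For every $\lambda$ outside a set of Hausdorff dimension zero,*

$$\log N(R)\sim\tfrac32(2\alpha)^{1/3}R^{2/3}.$$

*For every $\lambda$ the right side is an asymptotic upper bound.*

The second formula in (a) is Cardy's [17], with the central charge of the ultraviolet theory. It holds although the individual frequencies move with the coupling. To see this motion, take a scalar primary state $\chi$ that is nondegenerate in its symmetry sector, and put $c_\chi=\langle\chi,O(n)\chi\rangle$. First order perturbation theory for (9), with (5) used to continue to $\vartheta=\pi/2$, gives

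$$\frac{dh}{d\lambda}\Big|_{\lambda=0}=c_\chi\lim_{\vartheta\to\pi/2}\int v_\vartheta\,dn=\frac{2\pi^{(d+1)/2}\,c_\chi}{\Gamma(\Delta/2)\,\Gamma\big(\frac{d+1-\Delta}2\big)}.$$

In the sine-Gordon model with $p=2$, the even and odd combinations of $k=\pm\frac12$ have $c_\chi=\pm\frac12$, so the level $\Delta/4$ splits at first order. As a formal check, take $d=3$ and $O=\phi^2/2$, whose dimension $\Delta=1$ lies just outside (ii). Then $c_\chi=1/4\pi$ for the lowest one particle state, and $dh/d\lambda=1$. This agrees with the exponent $h_-$ of [4] at $\mu^2=\frac34+\lambda$.

The theorem has several limits. It concerns empty dS space, and does not cover the conical and rotating backgrounds also considered in [4]. In three dimensions it is conditional on a CFT that satisfies (i)–(iii). The Ising CFT deformed by its spin field, with $\Delta\approx0.518$, is the natural candidate, but we have not verified (iii) for it. We have not shown that the exceptional set in (b) is empty. The expansions (13) and (17) are asymptotic, and a given field need not excite every mode.

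In summary, the link between quasinormal modes and boundary conformal symmetry survives at finite coupling, and the modes are counted by a thermal CFT ensemble. That ensemble lives in the dimension of the bulk. A mode with ${\rm Re}\,h\le R$ is at most $R$ raising steps above the bottom of its conformal family, so the number of families obeys the same logarithmic law as $N(R)$. Whenever (b) applies, the boundary theory of dS$_3$ therefore has $\exp({\rm const}\,R^{2/3})$ families, more than Cardy's formula allows for an ordinary two dimensional CFT.

**References**

[1] K. D. Kokkotas and B. G. Schmidt, Living Rev. Rel. 2, 2 (1999).

[2] D. Birmingham, I. Sachs and S. N. Solodukhin, Phys. Rev. Lett. 88, 151301 (2002).

[3] A. Strominger, hep-th/0106113.

[4] E. Abdalla, B. Wang, A. Lima-Santos and W. G. Qiu, hep-th/0204030.

[5] E. Abdalla, K. H. C. Castello-Branco and A. Lima-Santos, Phys. Rev. D 66, 104018 (2002); D. L. Jafferis, A. Lupsasca, V. Lysov, G. S. Ng and A. Strominger, arXiv:1305.5523; Z. Sun, arXiv:2010.09684; P. Hintz and Y. Xie, arXiv:2104.11810.

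[6] D. Anninos, F. Denef, Y. T. A. Law and Z. Sun, arXiv:2009.12464.

[7] D. Marolf and I. A. Morrison, arXiv:1006.0035; M. Mirbabayi and F. Riccardi, arXiv:2211.11672.

[8] G. Galati and S. Vitouladitis, arXiv:2607.14219; P. Betzios, arXiv:2610.37667.

[9] M. Hogervorst, J. Penedones and K. Salehi Vaziri, arXiv:2107.13871; L. Di Pietro, V. Gorbenko and S. Komatsu, arXiv:2108.01695; see also K. Salehi Vaziri, arXiv:2412.00183.

[10] J. C. A. Barata, C. D. Jäkel and J. Mund, arXiv:1311.2905; C. D. Jäkel and Y. Tanimoto, arXiv:2301.12468; D. Cadamuro, M. B. Fröb and C. Moreira Ferrera, arXiv:2404.12324.

[11] P. Saad, S. H. Shenker and D. Stanford, arXiv:1806.06840; Y. Chen, V. Ivo and J. Maldacena, arXiv:2310.11617; for dS space, Z. Yang, Y. Zhang and W. Zheng, arXiv:2505.08647.

[12] J. Aguilar and J. M. Combes, Commun. Math. Phys. 22, 269 (1971); E. Balslev and J. M. Combes, ibid. 22, 280 (1971).

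[13] T. Christiansen, math/0408183; see also T.-C. Dinh and D.-V. Vu, arXiv:1207.4273.

[14] M. Reed and B. Simon, *Methods of Modern Mathematical Physics II* (Academic Press, 1975). For evolution operators and holomorphic families see also A. Pazy, *Semigroups of Linear Operators and Applications to Partial Differential Equations* (Springer, 1983), Ch. 5, and T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1976), Chs. VII and IX.

[15] B. Simon, *Trace Ideals and Their Applications* (AMS, 2005), Chs. 1–3. For the matrix form of (19) see R. Bhatia, *Matrix Analysis* (Springer, 1997), Sec. IX.3.

[16] N. H. Bingham, C. M. Goldie and J. L. Teugels, *Regular Variation* (Cambridge University Press, 1987).

[17] J. L. Cardy, Nucl. Phys. B 270, 186 (1986).
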